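\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\na}{\nabla}
\newcommand{\intO}{\int_{\Omega}}
\newcommand{\uinf}{u_{\infty}}
\newcommand{\ui}{u_{i,\infty}}
\newcommand{\pext}{\phi_{\mathrm{ext}}}

\title[Electro-reaction-diffusion systems in three dimensions]{On the equilibration of electro-reaction-diffusion systems in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

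\begin{document}

\begin{abstract}
We study detailed balanced networks of reactions between charged species which diffuse and drift in their own electric field. In two space dimensions, the free energy of such systems has been known since the nineties to be bounded by its dissipation. We prove this inequality in three dimensions, with an explicitly computable constant. It holds for any number of species, reactions of any order acting on measurable subsets of a Lipschitz domain, discontinuous material coefficients, and mixed boundary conditions for the potential. The network is only required to have no boundary equilibria, which is necessary. Exponential convergence to equilibrium follows. When the source terms grow at most linearly, we also construct global weak solutions to which this applies.
\end{abstract}
\maketitle

\noindent{\small\textbf{Classification AMS 2010:} 35B40, 35K57, 35Q92, 78A57, 82D37.}

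\tableofcontents

\section{Introduction and main results}

The large time behaviour of charged species which diffuse, drift and react is a classical question in semiconductor theory and electrochemistry. In the nineties, Glitzky, Gr\"oger and H\"unlich \cite{GGH96,GH97} proved that, for general reversible networks without boundary equilibria, the free energy is bounded by a multiple of its dissipation and therefore decays exponentially, see also \cite{GaG96,GlG09}. Their theory allows discontinuous material coefficients. However, it is confined to two space dimensions and, being based on a contradiction argument, gives no value for the rate. Both limitations are pointed out in \cite[Section 1]{FT18}. For uncharged species the restriction on the dimension has since been removed \cite{MHM15,DFT17,FT18}, and Desvillettes, Phung and Tang \cite{DPT24} have treated reactions which act only on parts of the domain. For charged species in three dimensions, exponential decay is known for special models, such as one or two species without reactions \cite{AMT00,BD00} and electron-hole systems with recombination \cite{FK18,FK21}. These proofs rely on cancellations or pointwise bounds which belong to the model at hand. To our knowledge, the three-dimensional problem for general networks has remained open. In this paper we solve it, with explicit constants. We combine the averaging argument of \cite{DPT24} with a new estimate, which bounds the supremum of the electrostatic potential by the free energy and its dissipation.

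\subsection{Electro-reaction-diffusion systems}
Let $\Omega\subset\R^n$, $n\le 3$, be a bounded, connected Lipschitz domain with outer normal $\nu$, scaled so that $|\Omega|=1$. Its boundary is split into measurable parts $\Gamma_D$ and $\Gamma_N$, either of which may be empty. We consider $m$ species with charges $z=(z_1,\dots,z_m)\in\R^m$, and $R\ge0$ reversible reactions which conserve charge,
\begin{equation}\label{reactions}
y_r\leftrightarrows y_r',\qquad y_r,y_r'\in\mathbb N_0^m,\qquad z\cdot y_r=z\cdot y_r',\qquad r=1,\dots,R.
\end{equation}
The concentrations $u=(u_1,\dots,u_m)$ and the electrostatic potential $\phi$ solve
\begin{equation}\label{Sys}
\left\{\begin{aligned}
&\partial_tu_i+\na\cdot J_i=\sum_{r=1}^R(y'_{r,i}-y_{r,i})W_r,\qquad -\na\cdot(\varepsilon\na\phi)=f+z\cdot u&&\text{in }\Omega,\\
&J_i\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \phi=\phi_D\ \text{ on }\Gamma_D,\qquad \varepsilon\na\phi\cdot\nu+\tau\phi=g&&\text{on }\Gamma_N,
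\end{aligned}\right.
\end{equation}
with $u(0)=u_0$. The fluxes and the net reaction rates are
\begin{equation*}
J_i=-u_iD_i\na\Big(\log\frac{u_i}{\bar u_i}+z_i\phi\Big),\qquad
W_r=k_r(x,u,\phi)\Big(\Big(\frac{u}{\bar u}\Big)^{y_r}-\Big(\frac{u}{\bar u}\Big)^{y_r'}\Big).
\end{equation*}
Here $v^y=\prod_iv_i^{y_i}$, and $\bar u_i(x)$ are reference densities, which jump at material interfaces. The data are subject to two assumptions.
\begin{itemize}
\item[\textbf{(A)}] The matrices $D_i,\varepsilon\in L^\infty(\Omega;\R^{n\times n}_{\mathrm{sym}})$ are uniformly positive definite, and $\log\bar u_i\in L^\infty(\Omega)$. Moreover $f\in L^\infty(\Omega)$, $\phi_D\in H^1(\Omega)\cap L^\infty(\Omega)$ and $g,\tau\in L^\infty(\Gamma_N)$, with $\tau\ge0$ and $|\Gamma_D|+\int_{\Gamma_N}\tau>0$.
\item[\textbf{(B)}] Each $k_r\ge0$ is measurable in $x$, continuous in $(u,\phi)$, and bounded for bounded $(u,\phi)$. There are measurable sets $\omega_r\subset\Omega$ of positive measure, and numbers $\kappa(\Lambda)>0$, such that $k_r(x,u,\phi)\ge\kappa(\Lambda)$ whenever $x\in\omega_r$ and $|u|+|\phi|\le\Lambda$.
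\end{itemize}
By (A), the form
\[
a(\varphi,\chi)=\intO\varepsilon\na\varphi\cdot\na\chi\,dx+\int_{\Gamma_N}\tau\varphi\chi\,d\sigma
\]
is coercive on $V=\{\chi\in H^1(\Omega):\chi=0\text{ on }\Gamma_D\}$. Let $\pext\in H^1(\Omega)$ solve the Poisson problem in \eqref{Sys} with $u=0$. It is bounded by the classical estimates of \cite{Sta65}. We call $u\in L^1_+(\Omega)^m$ a \emph{state of finite energy} if $u_i\log u_i\in L^1(\Omega)$ for all $i$, and if there is $\phi\in\pext+V$ with
\begin{equation*}
a(\phi-\pext,\chi)=\intO(z\cdot u)\chi\,dx\qquad\forall\chi\in V\cap L^\infty(\Omega).
\end{equation*}
This \emph{potential} $\phi$ is unique, since $V\cap L^\infty(\Omega)$ is dense in $V$.

Let $\Sp=\mathrm{span}\{y_r'-y_r\}$. Along solutions, the vector of masses $\intO u\,dx$ only changes by elements of $\Sp$. Throughout the paper we fix $U^*\in(0,\infty)^m$ and set
\[
\U=(U^*+\Sp)\cap\R^m_+ .
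\]
A state $u$ is said to be \emph{in the class $\U$} if $\intO u\,dx\in\U$.

\begin{definition}
An equilibrium is a state $u$ with bounded potential $\phi$ such that $u_i=\xi_i\bar u_ie^{-z_i\phi}$ for a constant vector $\xi\in\R^m_+$ satisfying $\xi^{y_r}=\xi^{y_r'}$ for all $r$. It is called positive if all $\xi_i>0$, and a boundary equilibrium otherwise.
\end{definition}

The next fact is classical, cf.\ \cite{GGH96,GH97}. A proof is included in Section \ref{sec2}.

\begin{lemma}\label{lem:equi}
Under {\normalfont(A)}, the class $\U$ contains exactly one positive equilibrium $\uinf$. We denote its potential by $\phi_\infty$.
\end{lemma}

The functions $\ui$ are bounded above and away from zero. They are not constant, and in general not even continuous. To a state of finite energy we associate
\begin{equation*}
\theta_i=\frac{u_i}{\ui},\qquad\psi=\phi-\phi_\infty\in V,\qquad A_i=\sqrt{\theta_i}\,e^{z_i\psi/2},
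\end{equation*}
so that $A_i^2$ is the normalised electrochemical activity, and
\begin{equation}\label{Poisson}
a(\psi,\chi)=\intO z\cdot(u-\uinf)\,\chi\,dx\qquad\forall\chi\in V\cap L^\infty(\Omega).
\end{equation}
The state is called \emph{admissible} if $\psi\in L^\infty(\Omega)$ and $A_i\in H^1(\Omega)$ for all $i$. This requirement is purely qualitative: no constant below depends on these norms. The first condition holds, for instance, whenever $u\in L^2(\Omega)^m$. For an admissible state we put
\begin{equation}\label{F}
F_i=e^{-z_i\psi/2}\na A_i=\na\sqrt{\theta_i}+\frac{z_i}2\sqrt{\theta_i}\,\na\psi,\qquad K_r=k_r(x,u,\phi)\Big(\frac{\uinf}{\bar u}\Big)^{y_r}.
\end{equation}
Since $(\uinf/\bar u)^{y_r}=(\uinf/\bar u)^{y_r'}$, the fluxes and rates become
\begin{equation}\label{JW}
J_i=-2\ui\sqrt{\theta_i}\,D_iF_i,\qquad W_r=K_r\big(\theta^{y_r}-\theta^{y_r'}\big).
\end{equation}
With $\Psi(s)=s\log s-s+1$, the relative free energy and its dissipation are
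\begin{align*}
\E(u)&=\sum_{i=1}^m\intO\ui\Psi(\theta_i)\,dx+\frac12a(\psi,\psi),\\
\D(u)&=4\sum_{i=1}^m\intO\ui D_iF_i\cdot F_i\,dx+\sum_{r=1}^R\intO K_r\big(\theta^{y_r}-\theta^{y_r'}\big)\log\frac{\theta^{y_r}}{\theta^{y_r'}}\,dx .
\end{align*}
As usual, $(s-s')\log(s/s')$ is $0$ if $s=s'$ and $+\infty$ if exactly one of $s,s'$ vanishes, and $0\cdot\infty=0$. Regular solutions of \eqref{Sys} satisfy $\frac d{dt}\E(u)=-\D(u)$.

\subsection{Convergence to equilibrium for general networks}
We need very little from a notion of solution.

\begin{definition}\label{def:sol}
A dissipative trajectory is a measurable family $(u(t))_{t\ge0}$ of states of finite energy in the class $\U$, admissible for a.e.\ $t$, such that for $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{EI}
\E(u(t))+\int_s^t\D(u(t'))\,dt'\le\E(u(s))\qquad\forall t\ge s .
\end{equation}
It is a weak solution to \eqref{Sys} if, in addition, $J_i$ and $W_r$ are integrable on $(0,t)\times\Omega$ and
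\begin{equation}\label{weak}
\intO(u(t)-u_0)\cdot\chi\,dx=\int_0^t\!\!\intO\Big(\sum_iJ_i\cdot\na\chi_i+\sum_rW_r\,(y_r'-y_r)\cdot\chi\Big)dx\,dt'
\end{equation}
for all $t\ge0$ and $\chi\in C^1(\R^n)^m$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\le3$. Assume {\normalfont(A)}, {\normalfont(B)}, and that the class $\U$ contains no boundary equilibrium. Then for every $E_0>0$ there are {\normalfont explicitly computable} constants $\lambda,C>0$ such that
\begin{equation}\label{EED}
\boxed{\D(u)\ge\lambda\,\E(u)}
\end{equation}
for all admissible states $u$ in the class $\U$ with $\E(u)\le E_0$. Moreover, every dissipative trajectory with $\E(u(0))\le E_0$ satisfies, for all $t\ge0$,
\begin{gather}
\sum_{i=1}^m\|u_i(t)-\ui\|_{L^1(\Omega)}^2+\|\phi(t)-\phi_\infty\|_{H^1(\Omega)}^2\le C\,\E(u(t))\le C\,\E(u(0))\,e^{-\lambda t},\label{decay}\\
\int_t^{t+1}\|\phi(s)-\phi_\infty\|^2_{L^\infty(\Omega)}\,ds\le Ce^{-2\lambda t/3}.\label{decay2}
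\end{gather}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item A boundary equilibrium is admissible and has $\D=0<\E$. The assumption is therefore necessary for \eqref{EED} to hold for every $E_0$. Lemma \ref{lem:siphon} reduces it to a condition on the stoichiometry and the masses.
\item The rate is computed from $E_0$, the network, the bounds on the data and on $(\uinf,\phi_\infty)$, the quantities $|\omega_r|$ and $\kappa$, the Sobolev, Poincar\'e and coercivity constants, and the value $\eta$ of finitely many linear programmes. No compactness argument is involved. This is also of interest for $z=0$, where the general results of \cite{FT18,DPT24} rest on a finite dimensional inequality proved by contradiction.
\item If there are boundary equilibria, the conclusions still hold for small $E_0$, see Remark \ref{rem:local}. For large $E_0$, convergence is then an analogue of the global attractor conjecture, for which we refer to \cite{Cra26,OAI26} in the case of ordinary differential equations. We do not address it.
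\end{itemize}
\end{remark}

The key idea of \cite{DPT24} is to use a reaction only on a set where it is effective, to average it there, and to pay for the error with diffusion. We apply it to the functions $A_i$, which are constant at equilibrium. In these variables, diffusion and reactions carry the weights $e^{-z_i\psi}$ and $e^{-(z\cdot y_r)\psi}$. Thus both processes can degenerate, on sets created by the solution itself. In two dimensions this is excluded because the free energy bounds $\psi$ in $L^\infty$, see \cite{Gro94}. In three dimensions it does not: a charge $\rho^{3/4}$ spread over a ball of radius $\rho\to0$ has vanishing energy and a potential of order $\rho^{-1/4}$. Our new ingredient is that the dissipation supplies the missing bound.

\begin{theorem}\label{thm:pot}
Let $n\le3$ and assume {\normalfont(A)}. There is an explicitly computable $C>0$ such that every admissible state, in the class $\U$ or not, satisfies
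\begin{equation*}
\min\Big\{\|\psi\|_{L^\infty(\Omega)}^2,\|\psi\|_{L^\infty(\Omega)}^3\Big\}\le C\,\E(u)\Big(1+\E(u)+\sum_{i=1}^m\|F_i\|^2_{L^2(\Omega)}\Big).
\end{equation*}
\end{theorem}

Note that $\sum_i\|F_i\|_{L^2}^2$ is bounded by a multiple of $\D(u)$. The proof looks only at the layer where $\psi$ is within distance one of its maximum. For a positive species, the weight $e^{-z_i\psi}$ is smallest there. Hence the dissipation controls the density in that layer in $L^3$, however large the maximum is.

\subsection{Global solutions and coupling with a fluid}
For an arbitrary number of species in three dimensions, global weak solutions were obtained in \cite{BFPR14} for constant permittivity and reference densities, with a Robin condition for the potential. Theorem \ref{thm:pot} yields them in the present generality, under the growth condition
\begin{equation}\label{C}\tag{C}
k_r(x,u,\phi)\min\Big\{\Big(\frac u{\bar u}\Big)^{y_r},\Big(\frac u{\bar u}\Big)^{y_r'}\Big\}\le C(1+|u|),\qquad r=1,\dots,R .
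\end{equation}

\begin{theorem}\label{thm:exist}
Let $n\le3$ and assume {\normalfont(A)}, {\normalfont(B)} and \eqref{C}. For every state $u_0$ of finite energy in the class $\U$, there exists a global weak solution to \eqref{Sys}. If $\U$ contains no boundary equilibrium, every weak solution satisfies \eqref{decay} and \eqref{decay2}.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Condition \eqref{C} holds if $k_r$ is bounded and one side of each reaction has order at most one, whatever the order of the other side. It also covers Shockley--Read--Hall and Auger recombination. An example without boundary equilibria is a weak acid in water, $\emptyset\leftrightarrows\mathrm{H}^++\mathrm{OH}^-$, $\mathrm{HA}\leftrightarrows\mathrm H^++\mathrm A^-$, with any number of inert ions.
\item Without \eqref{C} we do not prove existence. Theorem \ref{thm:main} does not use \eqref{C}.
\end{itemize}
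\end{remark}

Finally, let $\bar u_i\equiv1$ and $f=0$, and let the ions be carried by a fluid. We add $v\cdot\na u_i$ to the left hand side of the equation for $u_i$, where
\begin{equation*}
\partial_tv+v\cdot\na v-\Delta v+\na\pi=-(z\cdot u)\na\phi,\qquad\na\cdot v=0,\qquad v|_{\partial\Omega}=0 .
\end{equation*}
This is the Nernst--Planck--Navier--Stokes system with blocking boundary conditions. Convergence to equilibrium for large data is known in two dimensions \cite{BFS14,CI19}. In three dimensions, see \cite{FS17} for weak solutions and \cite{CIL22} for solutions near equilibrium. Transport changes $\E$ at the rate $\intO(z\cdot u)v\cdot\na\phi\,dx$, which cancels the work of the electric force. So, with $\mathcal L=\E(u)+\frac12\|v\|_{L^2}^2$, strong solutions satisfy
\begin{equation}\label{EINS}
\mathcal L(t)+\int_s^t\big(\D(u)+\|\na v\|_{L^2}^2\big)dt'\le\mathcal L(s).
\end{equation}

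\begin{corollary}\label{cor:NS}
Under the assumptions of Theorem \ref{thm:main}, let $(u,v)$ be a solution on $[0,T)$, $T\le\infty$, such that $u(t)$ is in the class $\U$ and is admissible for a.e.\ $t$, and such that \eqref{EINS} holds for $s=0$ and a.e.\ $s>0$, and all $t\in[s,T)$. If $\mathcal L(0)\le E_0$, then $\mathcal L(t)\le\mathcal L(0)e^{-\lambda't}$ on $[0,T)$, with an explicit $\lambda'>0$ independent of $T$ and of the solution.
\end{corollary}

\medskip
\textbf{Notation.}
\begin{itemize}
\item $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $[\varphi]=\intO\varphi\,dx$ is the average, taken componentwise for vectors.
\item $X\lesssim Y$ means $X\le CY$ with an explicit constant depending only on the data and on $\U$. In Section \ref{sec3} it may also depend on $E_0$.
\item A complex $y$ \emph{meets} a set $Z\subset\{1,\dots,m\}$ if $y_i>0$ for some $i\in Z$.
\end{itemize}

\medskip
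\textbf{Organization of the paper.} Section \ref{sec2} contains the proofs of Lemma \ref{lem:equi} and Theorem \ref{thm:pot}. Theorem \ref{thm:main} and Corollary \ref{cor:NS} are proved in Section \ref{sec3}, and Theorem \ref{thm:exist} in Section \ref{sec4}.

\section{The bound on the potential - Proof of Theorem \ref{thm:pot}}\label{sec2}

\subsection{Preliminary estimates}
We use the assumption $n\le3$ through the embedding $H^1(\Omega)\subset L^6(\Omega)$. The first lemma is the truncation argument of Stampacchia \cite{Sta65}, in a form which keeps track of the size of the level set.

\begin{lemma}\label{lem:Sta}
Let $\varphi\in V$, $\ell_0\ge0$ and $0\le G\in L^3(\Omega)$. Assume that
\[
a\big(\varphi,(\varphi-\ell)_+\big)\le\intO G\,(\varphi-\ell)_+\,dx\qquad\forall\ell\ge\ell_0 .
\]
Then $\operatorname{ess\,sup}\varphi-\ell_0\lesssim\|G\|_3\,|\{\varphi>\ell_0\}|^{1/3}$.
\end{lemma}
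\begin{proof}
Put $\chi=(\varphi-\ell)_+\in V$ and $M(\ell)=|\{\varphi>\ell\}|$. Since $\ell\ge0$ and $\tau\ge0$, we have $a(\varphi,\chi)\ge a(\chi,\chi)\gtrsim\|\chi\|_6^2$. H\"older's inequality gives $\intO G\chi\,dx\le\|G\|_3\|\chi\|_6M(\ell)^{1/2}$. Hence
\[
(\ell'-\ell)M(\ell')^{1/6}\le\|\chi\|_6\le C_1\|G\|_3M(\ell)^{1/2}\qquad\forall\ell'>\ell\ge\ell_0 .
\]
Let $d>2^{3/2}C_1\|G\|_3M(\ell_0)^{1/3}$ and $\ell_j=\ell_0+d(1-2^{-j})$. If $M(\ell_j)\le8^{-j}M(\ell_0)$, then
\[
M(\ell_{j+1})\le\Big(\frac{2^{j+1}C_1\|G\|_3}{d}\Big)^68^{-3j}M(\ell_0)^3\le8^{-j-1}M(\ell_0).
\]
By induction, $M(\ell_0+d)=0$.
\end{proof}

\begin{lemma}\label{lem:PB}
Let $f_0,b_1,\dots,b_m\in L^\infty(\Omega)$ with $b_i\ge0$. The functional
\[
\varphi\mapsto\frac12a(\varphi,\varphi)+\intO\Big(\sum_ib_ie^{-z_i\varphi}-f_0\varphi\Big)dx
\]
has a unique minimiser $\varphi\in V$. It satisfies $\|\varphi\|_\infty\lesssim\|f_0\|_\infty+\sum_i\|b_i\|_\infty$ and
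\begin{equation}\label{PB}
a(\varphi,\chi)=\intO\Big(f_0+\sum_iz_ib_ie^{-z_i\varphi}\Big)\chi\,dx\qquad\forall\chi\in V .
\end{equation}
The map $b\mapsto\varphi$ is locally Lipschitz from $L^\infty_+(\Omega)^m$ to $V$.
\end{lemma}
\begin{proof}
The functional is strictly convex, coercive and lower semicontinuous, so it has a unique minimiser. Variations in bounded directions give \eqref{PB} for $\chi\in V\cap L^\infty(\Omega)$. On $\{\varphi>0\}$ we have $z_ie^{-z_i\varphi}\le|z_i|$. Testing with $\min\{(\varphi-\ell)_+,j\}$ and letting $j\to\infty$, we may apply Lemma \ref{lem:Sta} with $\ell_0=0$ and a constant $G$. The same argument applies to $-\varphi$. This proves the bound, and \eqref{PB} extends to $V$. If $\varphi'$ corresponds to $b'$, then, as $s\mapsto z_ie^{-z_is}$ is non-increasing,
\[
a(\varphi-\varphi',\varphi-\varphi')\le\intO\sum_iz_i(b_i-b_i')e^{-z_i\varphi'}(\varphi-\varphi')\,dx .
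\]
The last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equi}]
Let $b_i=\bar u_ie^{-z_i\pext}$, which is bounded below by some $\underline b>0$. On $\Sp^\perp\times V$ consider the convex, lower semicontinuous functional
\[
\mathcal G(\zeta,\varphi)=\frac12a(\varphi,\varphi)+\sum_i\intO b_ie^{\zeta_i-z_i\varphi}dx-\zeta\cdot U^* .
\]
With $s_i=\zeta_i-z_i[\varphi]$, Jensen's inequality gives
\[
\mathcal G(\zeta,\varphi)\ge\frac12a(\varphi,\varphi)-(z\cdot U^*)[\varphi]+\sum_i\big(\underline b\,e^{s_i}-U_i^*s_i\big).
\]
Since all $U_i^*>0$, the functional is coercive and has a minimiser $(\zeta,\varphi)$. By Lemma \ref{lem:PB}, $\phi_\infty=\pext+\varphi$ is bounded and is the potential of $\ui=e^{\zeta_i}\bar u_ie^{-z_i\phi_\infty}$. As $\zeta\in\Sp^\perp$, this is a positive equilibrium. Variations in $\zeta$ give $[\uinf]-U^*\in\Sp$.

Let $u$ be another positive equilibrium in the class $\U$. Then $\mu_i=\log\theta_i+z_i\psi$ defines a constant vector $\mu\in\Sp^\perp$. By \eqref{Poisson},
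\[
0=\mu\cdot[u-\uinf]=\sum_i\intO(u_i-\ui)\log\theta_i\,dx+a(\psi,\psi).
\]
All terms on the right are non-negative, so $u=\uinf$.
\end{proof}

\begin{lemma}\label{lem:CKP}
Every state of finite energy satisfies
\[
\|\sqrt{\theta_i}-1\|_2^2+\|\psi\|_{H^1}^2\lesssim\E(u),\qquad\|\theta_i\|_1\lesssim1+\E(u),\qquad\|\theta_i-1\|_1^2\lesssim\E(u)\big(1+\E(u)\big).
\]
\end{lemma}
\begin{proof}
The first estimate follows from $\Psi(s)\ge(\sqrt s-1)^2$ and the coercivity of $a$, and it implies the second. For the third, use $\|\theta_i-1\|_1\le\|\sqrt{\theta_i}-1\|_2\|\sqrt{\theta_i}+1\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pot}}
Replacing $(z,\psi)$ by $(-z,-\psi)$ changes neither \eqref{Poisson} nor $A_i$, $F_i$ and $\E$. We may therefore assume that
\[
P:=\|\psi\|_\infty=\operatorname{ess\,sup}\psi\in(0,\infty).
\]
For each $i$ with $z_i>0$, define the constant multiple
\[
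B_i=e^{-z_iP/2}A_i=\sqrt{\theta_i}\,e^{z_i(\psi-P)/2}\in H^1(\Omega)
\]
of $A_i$. Since $\psi\le P$, we have almost everywhere in $\Omega$
\[
B_i\le\sqrt{\theta_i},\qquad|\na B_i|=e^{z_i(\psi-P)/2}|F_i|\le|F_i| .
\]
The Sobolev inequality and Lemma \ref{lem:CKP} give a bound in which $P$ does not appear,
\begin{equation}\label{B3}
\|B_i^2\|_3\lesssim\|B_i\|_{H^1}^2\lesssim1+\E(u)+\|F_i\|_2^2 .
\end{equation}

Let $d=\min\{1,P/2\}$ and $\ell_0=P-d\ge P/2$. On the set $\{\psi>\ell_0\}$ we have $\theta_i\le e^{z_i}B_i^2$ whenever $z_i>0$. The other species contribute non-positive charge. Hence, on this set,
\[
z\cdot(u-\uinf)\le G:=|z\cdot\uinf|+\sum_{i:\,z_i>0}z_ie^{z_i}\ui B_i^2 .
\]
For $\ell\ge\ell_0$, the function $(\psi-\ell)_+$ belongs to $V\cap L^\infty(\Omega)$ and vanishes outside this set. By \eqref{Poisson}, Lemma \ref{lem:Sta} applies. Together with Chebyshev's inequality, it yields
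\[
d=P-\ell_0\lesssim\|G\|_3\,|\{\psi>P/2\}|^{1/3}\lesssim\|G\|_3\,\frac{\|\psi\|_6^2}{P^2}.
\]
We have $\|\psi\|_6^2\lesssim\E(u)$ by Lemma \ref{lem:CKP}, and $\|G\|_3\lesssim1+\E(u)+\sum_i\|F_i\|_2^2$ by \eqref{B3}. Since $dP^2\ge\frac12\min\{P^2,P^3\}$, the theorem follows.\hfill$\square$

\section{Convergence to equilibrium - Proof of Theorem \ref{thm:main}}\label{sec3}

\subsection{Preliminary estimates}
We first express the absence of boundary equilibria by a number. Following \cite{ADS07}, a non-empty set $Z\subset\{1,\dots,m\}$ is called a \emph{siphon} if, for every $r$, the complex $y_r$ meets $Z$ exactly when $y_r'$ does. Define
\begin{equation}\label{eta}
\eta=\min\Big\{\sum_{i\in Z}U_i:\ U\in\U,\ Z\text{ is a siphon}\Big\},
\end{equation}
and $\eta=1$ if there is no siphon. The minimum is attained, because for each $Z$ we minimise a non-negative linear function over a polyhedron.

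\begin{lemma}\label{lem:siphon}
The class $\U$ contains no boundary equilibrium if and only if $\eta>0$.
\end{lemma}
\begin{proof}
For a boundary equilibrium, the set $\{i:\xi_i=0\}$ is a siphon which carries no mass. So if there is one in the class $\U$, then $\eta=0$.

Conversely, let $\eta=0$. Then for some siphon $Z$, the convex set $\U_Z$ of those $U\in\U$ which vanish on $Z$ is non-empty. Choose $U\in\U_Z$ with the largest support, and let $Z'\supset Z$ be its zero set. We claim that $Z'$ is a siphon. Otherwise, up to exchanging $y_r$ and $y_r'$, some $y_r'$ meets $Z'$ while $y_r$ does not. Then $y_r$ does not meet $Z$, so neither does $y_r'$. For small $s>0$, the vector $U+s(y_r'-y_r)$ lies in $\U_Z$ and has a larger support, which is impossible.

Now apply Lemma \ref{lem:equi} to the species outside $Z'$, the reactions which do not meet $Z'$, and the masses $(U_i)_{i\notin Z'}$. Extend the resulting equilibrium by zero. (If no species is left, take $u=0$.) For each remaining reaction, $\xi^{y_r}=\xi^{y_r'}=0$. We have found a boundary equilibrium in the class $\U$.
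\end{proof}

In the next four lemmas, $u$ is an admissible state in the class $\U$ with
\begin{equation}\label{small}
\E(u)\le E_0,\qquad\D(u)\le1 ,
\end{equation}
and we write $\E=\E(u)$, $\D=\D(u)$.

\begin{lemma}\label{lem:bounds}
There is an explicit constant $L$ with $\|\psi\|_\infty\le L$. Moreover, for all $i$,
\[
\|A_i\|_4\lesssim1,\qquad\|A_i-[A_i]\|_4^2\lesssim\D,\qquad[u_i]\lesssim[A_i]^2+\D .
\]
\end{lemma}
\begin{proof}
The first bound is Theorem \ref{thm:pot}. It gives $A_i^2\lesssim\theta_i\lesssim A_i^2$ and $|\na A_i|\lesssim|F_i|$. Thus $\|A_i\|_2\lesssim1$ by Lemma \ref{lem:CKP}, and $\|\na A_i\|_2^2\lesssim\D\le1$. We conclude with the Poincar\'e and Sobolev inequalities, using $[A_i^2]=[A_i]^2+\|A_i-[A_i]\|_2^2$.
\end{proof}

The following lemma is the averaging argument of \cite[Sections 2 and 3]{DPT24}, applied to the activities.

\begin{lemma}\label{lem:average}
For every $r$,
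\[
\big([A]^{y_r}-[A]^{y_r'}\big)^2\lesssim\frac{\D}{|\omega_r|}.
\]
\end{lemma}
\begin{proof}
Let $\Upsilon=\{x\in\Omega:|A(x)-[A]|\le1\}$. By Lemma \ref{lem:bounds}, $A$, $u$ and $\phi$ are bounded on $\Upsilon$ by explicit constants. So (B) gives $K_r\gtrsim1$ on $\omega_r\cap\Upsilon$. By the conservation of charge in \eqref{reactions},
\[
\sqrt{\theta^{y_r}}-\sqrt{\theta^{y_r'}}=e^{-(z\cdot y_r)\psi/2}\big(A^{y_r}-A^{y_r'}\big).
\]
With $(s-s')\log(s/s')\ge4(\sqrt s-\sqrt{s'})^2$ and $|\psi|\le L$, we obtain
\begin{equation}\label{onomega}
\int_{\omega_r\cap\Upsilon}\big(A^{y_r}-A^{y_r'}\big)^2dx\lesssim\D .
\end{equation}
Next, we have pointwise in $\Omega$
\[
\big([A]^{y_r}-[A]^{y_r'}\big)^2\lesssim\mathbf 1_\Upsilon\big(A^{y_r}-A^{y_r'}\big)^2+|A-[A]|^2 .
\]
On $\Upsilon$ this holds because polynomials are Lipschitz on bounded sets. Outside $\Upsilon$ it holds because the left hand side is bounded and $|A-[A]|>1$. Integrate over $\omega_r$ and use \eqref{onomega} and Lemma \ref{lem:bounds}.
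\end{proof}

\begin{lemma}\label{lem:lower}
Assume $\eta>0$. There are explicit $\delta,\sigma\in(0,1]$ such that $\D\le\delta$ implies $[A_i]\ge\sigma$ for all $i$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:bounds} and \ref{lem:average}, there is an explicit $C_2\ge1$ with
\[
[A_i]\le C_2,\qquad[u_i]\le C_2\big([A_i]^2+\D\big),\qquad\big|[A]^{y_r}-[A]^{y_r'}\big|\le C_2\sqrt\D .
\]
Let $p\ge1$ be an upper bound for the orders $\sum_iy_{r,i}$ and $\sum_iy_{r,i}'$. Define
\[
\sigma_0=\min\Big\{1,\sqrt{\frac{\eta}{4mC_2}}\Big\},\qquad\sigma_{j+1}=\frac{\sigma_j^p}{2C_2^{p-1}},\qquad\sigma=\sigma_m,\qquad\delta=\Big(\frac{\sigma^p}{2C_2}\Big)^2 .
\]
The sequence $\sigma_j$ decreases, and $\delta\le\sigma_0^2$. Let $\D\le\delta$ and $Z_j=\{i:[A_i]<\sigma_j\}$, so that $Z_{j+1}\subset Z_j$.

Suppose that $j<m$ and $Z_j\ne\emptyset$. Then $\sum_{i\in Z_j}[u_i]\le2mC_2\sigma_0^2<\eta$. Since $[u]\in\U$, the set $Z_j$ is not a siphon. Up to exchanging the two sides, there is a reaction such that $y_r$ does not meet $Z_j$, while $y'_{r,i}\ge1$ for some $i\in Z_j$. Hence
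\[
C_2^{p-1}[A_i]\ge[A]^{y_r'}\ge[A]^{y_r}-C_2\sqrt\delta\ge\sigma_j^p-\frac{\sigma^p}2\ge\frac{\sigma_j^p}2 .
\]
Thus $i\notin Z_{j+1}$. Each step removes at least one species, so $Z_m=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:local}
Assume $\eta>0$ and $\D\le\delta$. Then $\E\lesssim\D$.
\end{lemma}
\begin{proof}
Let $\bar z=\max_i|z_i|$ and $\gamma=\min\{e^{-1},\sigma^2e^{-\bar zL}\}$. We introduce the truncated electrochemical potentials and their constant approximations
\[
\tilde\mu_i=\log\max\{\theta_i,\gamma\}+z_i\psi,\qquad\bar\mu_i=2\log[A_i].
\]
For all $s\ge0$ we have $\Psi(s)\le(s-1)\log\max\{s,\gamma\}$. Indeed, for $s\ge\gamma$ this is $\log s\le s-1$, and for $s<\gamma$ it follows from $\Psi(s)\le1-s$ and $\log\gamma\le-1$. Using \eqref{Poisson} with $\chi=\psi$, we get
\begin{equation}\label{split}
\E\le\sum_i\intO(u_i-\ui)\tilde\mu_i\,dx=\sum_i\intO(u_i-\ui)(\tilde\mu_i-\bar\mu_i)\,dx+\bar\mu\cdot[u-\uinf].
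\end{equation}

For the first term, write $\tilde\mu_i=2\log\tilde A_i$ with $\tilde A_i=\max\{A_i,\sqrt\gamma\,e^{z_i\psi/2}\}$. By the choice of $\gamma$ and Lemma \ref{lem:lower},
\[
c:=\sqrt\gamma\,e^{-\bar zL/2}\le\sqrt\gamma\,e^{z_i\psi/2}\le\sigma\le[A_i].
\]
Hence $|\tilde A_i-[A_i]|\le|A_i-[A_i]|$, and both $\tilde A_i$ and $[A_i]$ are at least $c$. It follows that $|\tilde\mu_i-\bar\mu_i|\le\frac2c|A_i-[A_i]|$. Also $|u_i-\ui|\lesssim|\sqrt{\theta_i}-1|(1+A_i)$. By Lemmas \ref{lem:CKP} and \ref{lem:bounds},
\[
\intO|u_i-\ui||\tilde\mu_i-\bar\mu_i|\,dx\lesssim\|\sqrt{\theta_i}-1\|_2\,\|1+A_i\|_4\,\|A_i-[A_i]\|_4\lesssim\sqrt{\E\D}.
\]

For the second term, $u$ and $\uinf$ are both in the class $\U$. So $[u-\uinf]=\sum_rs_r(y_r'-y_r)$, where by Lemma \ref{lem:CKP} we can choose $|s_r|\lesssim|[u-\uinf]|\lesssim\sqrt\E$. The numbers $[A]^{y_r}$ and $[A]^{y_r'}$ are at least $\sigma^p$. Therefore Lemma \ref{lem:average} gives
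\[
|\bar\mu\cdot(y_r'-y_r)|=2\big|\log[A]^{y_r'}-\log[A]^{y_r}\big|\le2\sigma^{-p}\big|[A]^{y_r'}-[A]^{y_r}\big|\lesssim\sqrt\D .
\]
Thus \eqref{split} yields $\E\lesssim\sqrt{\E\D}$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:siphon}, $\eta>0$. Let $u$ be admissible and in the class $\U$, with $\E(u)\le E_0$. If $\D(u)\le\delta$, then \eqref{small} holds and Lemma \ref{lem:local} gives $\E(u)\le C_3\D(u)$ with an explicit $C_3$. If $\D(u)>\delta$, then $\E(u)\le(E_0/\delta)\D(u)$. This proves \eqref{EED} with
\[
\lambda=\min\{1/C_3,\ \delta/E_0\}.
\]

Consider a dissipative trajectory, and let $e(t)=\E(u(t))$. Let $\mathcal T$ be the set of times $s$ from which \eqref{EI} holds. It has full measure and contains $0$, so $e(t)\le E_0$ for all $t$. For $s\in\mathcal T$ and $t>s$, we have $\D(u(t'))\ge\lambda e(t')\ge\lambda e(t)$ for a.e.\ $t'\in(s,t)$. Hence
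\[
\big(1+\lambda(t-s)\big)e(t)\le e(s).
\]
Apply this along partitions of $[0,t]$ whose interior points lie in $\mathcal T$, and let the mesh tend to zero. We obtain $e(t)\le e(0)e^{-\lambda t}$, and \eqref{decay} follows from Lemma \ref{lem:CKP}.

Finally, Theorem \ref{thm:pot} gives $\|\psi(s)\|_\infty^2\lesssim X(s)+X(s)^{2/3}$ for a.e.\ $s$, where $X(s)=e(s)(1+\D(u(s)))$. Since $\int_0^\infty\D(u)\,ds\le E_0$, we have $\int_t^{t+1}X\,ds\lesssim e^{-\lambda t}$. Jensen's inequality then yields \eqref{decay2}.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:NS}]
By \eqref{EINS}, $\E(u(t))\le E_0$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$. Then \eqref{EED} gives $\D(u)+\|\na v\|_2^2\ge\lambda'\mathcal L$ for a.e.\ $t$, with $\lambda'=\min\{\lambda,2\lambda_1\}$. We conclude by the partition argument above.
\end{proof}

\begin{remark}\label{rem:local}
The absence of boundary equilibria was used only in Lemma \ref{lem:lower}, through the bound $\sum_{i\in Z}[u_i]\ge\eta$ for siphons $Z$. If $E_0$ is small, Lemma \ref{lem:CKP} gives this bound with $\eta=\frac12\min_i[\ui]$, for every network.
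\end{remark}

\section{Global weak solutions - Proof of Theorem \ref{thm:exist}}\label{sec4}

The bound on the potential also provides the compactness needed for existence.

\begin{lemma}\label{lem:compact}
Let $u^N$ be admissible states such that $\E(u^N)+\D(u^N)$ is bounded and $u^N\rightharpoonup u$ weakly in $L^1(\Omega)^m$. Then $u$ is admissible, $u^N\to u$ in $L^2(\Omega)^m$, and $\E(u^N)\to\E(u)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:pot}, $\psi^N$ is bounded in $V\cap L^\infty(\Omega)$. Hence $A^N_i$ is bounded in $H^1(\Omega)$. Every subsequence has a further subsequence along which $\psi^N$ and $A^N_i$ converge weakly in $H^1(\Omega)$ and almost everywhere, to limits $\psi\in V\cap L^\infty(\Omega)$ and $A_i\in H^1(\Omega)$. Then $\theta_i^N=(A_i^N)^2e^{-z_i\psi^N}$ is bounded in $L^3(\Omega)$ and converges almost everywhere, hence in $L^2(\Omega)$. Its limit must be $\theta_i$. Passing to the limit in \eqref{Poisson}, we see that $u$ is admissible, with potential $\phi_\infty+\psi$. Testing the difference of the two Poisson equations with $\psi^N-\psi$ shows that $\psi^N\to\psi$ in $V$. Since $0\le\Psi(s)\le(s-1)^2$, the energies converge.
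\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Only existence remains to be shown. We use an implicit scheme in the entropy variables, in the spirit of \cite{Jun15}. Let $E_0=\E(u_0)$ and $h=1/N$, and let $X_N$ be the space of polynomials of degree at most $N$.

\medskip
\emph{Step 1: the scheme.} For $\mu\in X_N^m$, let $\psi$ be given by Lemma \ref{lem:PB} with $b_i=\ui e^{\mu_i}$ and $f_0=-z\cdot\uinf$. Then
\[
u_i(\mu)=\ui e^{\mu_i-z_i\psi}
\]
is an admissible state with potential $\phi_\infty+\psi$, and $A_i=e^{\mu_i/2}$. Both $u(\mu)$ and $\psi$ are locally bounded in $L^\infty(\Omega)$ and continuous in $L^2(\Omega)$ as functions of $\mu$. For any state $u'$ of finite energy, the convexity of $\Psi$ and of $a$, together with \eqref{Poisson}, gives
\begin{equation}\label{convex}
\E(u')\ge\E(u(\mu))+\intO\mu\cdot(u'-u(\mu))\,dx .
\end{equation}
Given such a state $u'$, we look for $\mu\in X_N^m$ such that, for all $\chi\in X_N^m$,
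\begin{equation}\label{scheme}
\intO\Big(\frac{u(\mu)-u'}h\cdot\chi-\sum_iJ_i\cdot\na\chi_i-\sum_rW_r\,(y_r'-y_r)\cdot\chi+h\,\mu\cdot\chi\Big)dx=0 .
\end{equation}
Here $J_i=-u_i(\mu)D_i\na\mu_i$ and $W_r$ are those of the state $u(\mu)$. The left hand side is continuous in $\mu$. By \eqref{reactions}, $(y_r-y_r')\cdot\mu=\log(\theta^{y_r}/\theta^{y_r'})$. So, by \eqref{convex}, for $\chi=\mu$ the left hand side is at least
\[
\frac{\E(u(\mu))-\E(u')}h+\D(u(\mu))+h\|\mu\|_2^2 .
\]
This is positive when $\|\mu\|_2$ is large. By Brouwer's theorem \eqref{scheme} has a solution, and for it the last expression is non-positive.

We iterate this construction, starting from $u_0$. Let $u^N(0)=u_0$, and let $u^N(t)$ and $\mu^N(t)$ be the $j$-th iterates for $(j-1)h<t\le jh$. Summing the inequalities gives
\begin{gather}
\E(u^N(t))\le E_0,\qquad\int_0^\infty\big(\D(u^N)+h\|\mu^N\|_2^2\big)dt\le E_0,\label{apriori}\\
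\E(u^N(t))+\int_{s+h}^t\D(u^N)\,dt'\le\E(u^N(s))\qquad\text{for }s\ge0,\ t\ge s+h .\label{EIN}
\end{gather}

\medskip
\emph{Step 2: weak convergence at every time.} By \eqref{apriori}, the functions $u^N(t)$ are uniformly integrable on $\Omega$, and $F_i^N$ is bounded in $L^2(\R_+\times\Omega)$. By \eqref{JW}, $J_i^N$ is bounded in $L^2(\R_+;L^1(\Omega))$. Let $\Lambda>1$. Distinguishing whether or not the ratio of $\theta^{y_r}$ and $\theta^{y_r'}$ lies in $[1/\Lambda,\Lambda]$, and using \eqref{C}, we get
\[
|W_r|\le C\Lambda(1+|u|)+\frac1{\log\Lambda}W_r\log\frac{\theta^{y_r}}{\theta^{y_r'}} .
\]
Hence $W_r^N$ is uniformly integrable on $(0,T)\times\Omega$ for every $T$. Moreover $h\mu^N\to0$ in $L^2(\R_+\times\Omega)$.

Fix a polynomial vector $\chi$. By \eqref{scheme} and these bounds, for large $N$ the increment of $\intO u^N\cdot\chi\,dx$ between $s,t\in[0,T]$ is bounded by a modulus of continuity evaluated at $|t-s|+h$, independently of $N$. The Arzel\`a--Ascoli and Dunford--Pettis theorems and a diagonal argument give a subsequence along which
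\[
u^N(t)\rightharpoonup u(t)\quad\text{weakly in }L^1(\Omega)^m\quad\text{for every }t\ge0 ,
\]
with $u$ weakly continuous. The functions $\psi^N(t)$ are bounded in $V$, and any weak limit point solves \eqref{Poisson} for $u(t)$. So $\psi^N(t)\to\psi(t)$ weakly in $V$ and strongly in $L^2(\Omega)$. By convexity, $u(t)$ has finite energy and $\E(u(t))\le\liminf_N\E(u^N(t))$.

\medskip
\emph{Step 3: strong convergence.} For fixed $\Lambda$ and $t>0$, Lemma \ref{lem:compact} shows that
\[
\|u^N(t)-u(t)\|_1\,\mathbf 1_{\{\D(u^N(t))\le\Lambda\}}\to0 .
\]
The norms are uniformly bounded, and the set $\{t:\D(u^N(t))>\Lambda\}$ has measure at most $E_0/\Lambda$. Therefore $u^N\to u$ in $L^1((0,T)\times\Omega)$ for every $T$. Along a subsequence, $u^N$ and $\psi^N$ converge almost everywhere. By Fatou's lemma, $\liminf_N\D(u^N(s))<\infty$ for a.e.\ $s$. For each such $s$, Lemma \ref{lem:compact} shows that $u(s)$ is admissible and that
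\begin{equation}\label{Econv}
\E(u^N(s))\to\E(u(s))\quad\text{along a subsequence depending on }s .
\end{equation}

\medskip
\emph{Step 4: passage to the limit.} In $L^2((0,T)\times\Omega)$, we have $\sqrt{\theta_i^N}\to\sqrt{\theta_i}$ strongly and $\na\psi^N\rightharpoonup\na\psi$ weakly. The second expression for $F_i$ in \eqref{F} then shows that $F_i^N\to F_i$ in the sense of distributions, hence weakly in $L^2$. By \eqref{JW}, $J_i^N\rightharpoonup J_i$ weakly in $L^1((0,T)\times\Omega)$. By Vitali's theorem, $W_r^N\to W_r$ in the same space. Summing \eqref{scheme} over the time steps and letting $N\to\infty$, we obtain \eqref{weak} for polynomials, and by density for all $\chi\in C^1(\R^n)^m$. Taking constant $\chi$ shows that $u(t)$ is in the class $\U$.

For $0\le s'<t$ we have $\int_{s'}^t\D(u)\,dt'\le\liminf_N\int_{s'}^t\D(u^N)\,dt'$. This follows from weak lower semicontinuity for the diffusion terms and from Fatou's lemma for the reaction terms. Let $s=0$, or let $s$ be a time at which \eqref{Econv} holds. We pass to the limit in \eqref{EIN} along the corresponding subsequence, first on $(s',t)$ with $s'>s$, and then let $s'\downarrow s$. This gives \eqref{EI} and completes the proof.
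\end{proof}

\end{document}
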